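# Anomalous local relaxation with interactions, and single-sample operator fronts, in random integrable spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random integrable XXZ chains at infinite temperature, for every anisotropy $\Delta=\cos\eta\in(-1,1)$. We prove that the autocorrelation function of an impurity spin depends only on its own inhomogeneity $\xi$. For large $|\xi|$ it decays exponentially, with the exact rate $16\sin^3\!\eta\,e^{-2|\xi|}$. The rate follows from a hydrodynamic property of the clean chain: its nonlocal quantum-group charge moves at a single velocity. For disorder with tails $e^{-\phi|\xi|}$, $\phi<2$, the averaged autocorrelation therefore decays no faster than $t^{-\phi/2}$, with an explicit amplitude. Subdiffusive local relaxation thus survives interactions. At the free-fermion point the bound is attained. We also show there that, above a disorder threshold, the operator front of a single sample has width $t^{1/3}$, while its position fluctuates between samples by $t^{1/2}$.

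## I. Introduction

Transport in integrable chains is carried by stable quasiparticles. Generalized hydrodynamics (GHD) describes their ballistic motion [3] and its diffusive corrections [4]. Integrability also survives a special kind of quenched disorder, in which the spins carry random spectral parameters [5]. Essler, van den Berg and Gritsev showed that such a chain conducts ballistically at any disorder strength [2].

Agrawal, Gopalakrishnan and Vasseur [1] developed GHD for this chain at its free-fermion point and made two predictions.

The first is that random time delays broaden operator fronts as $t^{1/2}$. Their numerics could not separate this exponent from the clean value $1/3$.

The second concerns the disorder distribution
$$P(\xi)=\tfrac{\phi}{2}\,e^{-\phi|\xi|}. \tag{1}$$
For $\phi<2$, they argued that the averaged local autocorrelation decays as $t^{-\phi/2}$. They left the interacting chain open, and expected that interactions would exclude decay slower than $t^{-1/2}$.

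Related work has found anomalous local exponents between $1/2$ and $1$ in the clean easy-axis chain [6], and has extended GHD to integrable circuits that are random in time [7]. Impurity relaxation has also been studied in free XX chains [8]. To our knowledge, the relaxation law of the interacting random chain has not been derived.

In this paper we obtain the following results from the microscopic dynamics, without assuming GHD or the string hypothesis.

- On-site autocorrelations in the random chain reduce exactly to a one-impurity problem (Theorem 1).
- For every $|\Delta|<1$, we determine the full relaxation curve of an impurity in the limit of large $|\xi|$ (Theorem 3).
- The averaged decay is no faster than $t^{-\phi/2}$ for every $|\Delta|<1$ and $\phi<2$ (Theorem 4). For $\phi<1$ this contradicts the expectation of Ref. [1]. We prove matching upper bounds at the free point, and for all $\Delta$ in the limit $\phi\to0$. The upper bound at fixed $\phi$ with interactions remains open.
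- At the free point both front exponents occur: $1/3$ within a sample and $1/2$ between samples (Theorem 5).

Section II defines the model and reduces it to one impurity. Section III treats the quantum-group charge, and Sec. IV derives the relaxation law. Section V solves the free-fermion point, and Sec. VI discusses what remains open.

## II. Random integrable spin chains

### A. Hamiltonian

Fix $0<\eta<\pi$ and set $q=e^{i\eta}$, $s=\sin\eta$, $\Delta=\cos\eta$. Host spins are labelled by $x\in\mathbb Z$. A clean bond has energy
$$h_{xy}=2(\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+)+\Delta(\sigma_x^z\sigma_y^z-1).$$

The six-vertex matrix $R(u)$ is the identity on parallel spins. On antiparallel spins it equals $b+c\,\mathsf P$, where $\mathsf P$ is the swap and
$$b=\frac{\sinh u}{\sinh(u+i\eta)},\qquad c=\frac{is}{\sinh(u+i\eta)}.$$
For real $u$ it is unitary, with $R(u)^\dagger=R(-u)$. It commutes with
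$$g(u)=2is\,R^{-1}R'=\frac{s^2}{s^2+\sinh^2u}\Big[2\cosh u\,(\sigma^+\!\otimes\sigma^-+\sigma^-\!\otimes\sigma^+)+\Delta(\sigma^z\!\otimes\sigma^z-1)\Big].$$

Placing an impurity spin $a$ with inhomogeneity $\xi$ on the bond $(0,1)$ replaces $h_{01}$ by
$$h_{0a1}=R_{1a}h_{01}R_{1a}^\dagger+g_{1a}=R_{0a}^\dagger h_{01}R_{0a}+g_{0a}. \tag{2}$$
Here $R$ and $g$ are evaluated at $\xi$. The equality of the two forms is Sutherland's relation [9], obtained by differentiating the Yang–Baxter equation.

The random chain has one impurity on every bond, with independent inhomogeneities. Expanding (2) in Pauli matrices gives the Hamiltonian of Refs. [1,2], up to a constant and the convention $\xi\to-\xi$. Our hosts are their odd sites and our impurities are their even sites.

Throughout, the chain is infinite and $\langle\cdot\rangle$ is the normalized trace. We write $(A,B)=\langle A^\dagger B\rangle$ and $\|A\|^2=(A,A)$. An overbar denotes the disorder average.

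### B. Moving impurities

Let $C_\xi(t)=\langle\sigma_a^z(t)\sigma_a^z\rangle$ for a *single* impurity in an otherwise clean chain. Reflection exchanges the two forms in (2) and reverses $\xi$, so $C_\xi=C_{-\xi}$.

The next result is a form of Baxter's $Z$-invariance [10]. The related invariance of the spectrum under permutations of the inhomogeneities was noted in Ref. [2].

**Theorem 1.** *In every realization of the random chain, an impurity with inhomogeneity $\xi$ has autocorrelation $C_\xi(t)$. Each host spin has the autocorrelation of the clean XXZ chain.*

*Proof.* Equation (2) gives
$$R_{1a}^\dagger\,(h_{0a1}+h_{12})\,R_{1a}=h_{01}+h_{1a2}. \tag{3}$$
An impurity can therefore be moved to a neighboring empty bond by a unitary acting only on itself and the host it passes.

We use the Lieb–Robinson bound [11] in the following form. If two Hamiltonians with uniformly bounded finite-range terms agree within distance $n$ of a site, their evolutions of an operator on that site differ by $O(e^{-n})$ at fixed $t$. The terms (2) are bounded uniformly in $\xi$.

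Delete all impurities farther than $n$ from the chosen spin. Then move the remaining ones, other than the chosen spin, outward past distance $n$, starting with the outermost. These moves do not act on the chosen spin, so they preserve its autocorrelation. The resulting chain agrees within distance $n$ with the one-impurity chain, or with the clean chain if the chosen spin is a host. Let $n\to\infty$. ∎

The averaged impurity autocorrelation studied in Ref. [1] is therefore exactly
$$\overline C(t)=\int d\xi\,P(\xi)\,C_\xi(t). \tag{4}$$

## III. Hydrodynamics of the quantum-group charge

An impurity with large $\xi$ couples to the current of a nonlocal conserved charge. This section studies that charge in the clean chain, where we write $\mathcal L_h=i[\sum_x h_{x,x+1},\,\cdot\,]$.

### A. Conservation law

Let $K_m=\prod_{m<y\le N}q^{\sigma_y^z}$. Here $N$ is the right end of the chain, taken beyond every other site considered; nothing below depends on it.

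Call $A=\hat A K_m$ *twisted* if $\hat A$ is a local operator on sites $\le m$ that raises $S^z$ by one. The translate $\tau A=\tau(\hat A)K_{m+1}$ is again twisted, and so is $\mathcal L_hA$.

The quantum-group density and its current [12] are
$$E_x=\sigma_x^+K_x,$$
$$j_x=2sE_{x+1}-i[h_{x,x+1},E_{x+1}]=\big(2i\sigma_x^+\sigma_{x+1}^z-2i\Delta\sigma_x^z\sigma_{x+1}^++2s\sigma_{x+1}^+\big)K_{x+1}.$$
A two-site computation gives $i[h_{x,x+1},E_x+E_{x+1}]=2s(E_{x+1}-E_x)$. Bonds that do not touch $x$ commute with $E_x$. Hence
$$\mathcal L_hE_x=j_x-j_{x-1}. \tag{5}$$
The static overlaps are
$$(E_x,E_y)=\tfrac12\delta_{xy},\qquad (E_x,j_y)=s(\delta_{x,y}+\delta_{x,y+1}). \tag{6}$$
Their ratio, summed over sites, defines the velocity
$$v=4\sin\eta .$$

Define the *core* of $E_x$ to be $\{x\}$ and that of $j_x$ to be $\{x,x+1\}$. Each operator raises $S^z$ on its core and is diagonal in $\sigma^z$ elsewhere. These operators are anyonic:
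$$AB=q^2BA\quad\text{if the core of }A\text{ lies to the left of the core of }B. \tag{7}$$

For twisted $A$, introduce the seminorm
$$\|A\|_*^2=\sum_m(A,\tau^mA)=\lim_{n\to\infty}\frac1n\Big\|\sum_{m=1}^n\tau^mA\Big\|^2 .$$
The sum is finite, because distant translates are orthogonal by $S^z$ counting. We write $A\equiv B$ if $A-B$ has the form $\tau C-C$. In that case $\|A-B\|_*=0$.

### B. A single velocity

**Proposition 2.** *For every $\delta>0$ there is a twisted operator $A$ with*
$$\|j_0-vE_1-\mathcal L_hA\|_*\le\delta .$$

In other words, $j-vE$ has zero Drude weight, so the charge moves ballistically with the single velocity $v$. Decomposing a current in this way follows the nongradient method for lattice gases [13]. The logarithmic cutoff below is borrowed from Mermin–Wagner arguments [14].

*Proof.* At $\eta=\pi/2$ we have $j_0=2(E_0+E_1)\equiv vE_1$, so $A=0$ works. Assume from now on that $\sin2\eta\neq0$.

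For large $\ell$, let $f$ be the even function with
$$f(m)=\begin{cases}1,&|m|\le10,\\ \log(\ell/|m|)/\log(\ell/10),&10\le|m|\le\ell,\\ 0,&|m|\ge\ell.\end{cases}$$
Put $F(x,y)=f(\max(|x|,|y|))$ and consider the twisted operator
$$\mathcal A=\sum_{x,y}F(x,y)\,E_xE_yE_0^\dagger .$$
The Leibniz rule, Eq. (5) and summation by parts give
$$\mathcal L_h\mathcal A\equiv\sum_{x,y}\Big[F_1\,j_xE_yE_0^\dagger+F_2\,E_xj_yE_0^\dagger+F_3\,E_xE_yj_0^\dagger\Big], \tag{8}$$
where
$$F_1=F(x,y)-F(x+1,y),\quad F_2=F(x,y)-F(x,y+1),\quad F_3=F(x,y)-F(x-1,y-1).$$
These coefficients vanish unless $10\le\max(|x|,|y|)\le\ell+1$. There they are $O\big(1/(\max(|x|,|y|)\log\ell)\big)$. Therefore
$$\sum_{x,y}(F_1^2+F_2^2+F_3^2)=O(1/\log\ell). \tag{9}$$

*Contractions.* In a term of (8), the core of the third factor overlaps at most one other core. When it does, the remaining core is far from both, and the two overlapping factors multiply to a local operator that conserves $S^z$. We split this local operator into its trace, which we call the contraction, and a traceless part.

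Suppose first that the third factor overlaps the second. Then $F_1=f(x)-f(x+1)$, $F_2=0$ and $F_3=f(x)-f(x-1)$. Each coefficient sums to zero over $x$, so these contractions are $\equiv0$.

Suppose next that the third factor overlaps the first. Then $F_1=0$, $F_2=f(y)-f(y+1)$ and $F_3=f(y)-f(y-1)$. By (7), moving the middle factor to the left produces the phase $q^{2\operatorname{sgn}y}$. Using (6), these contractions add up to
$$\sum_y q^{2\operatorname{sgn}y}\Big\{\tfrac12\,[f(y)-f(y+1)]\,j_y+2s\,[f(y)-f(y-1)]\,E_y\Big\}\equiv\tfrac12(q^2-q^{-2})\,(j_0-4sE_1). \tag{10}$$

*Remainder.* Take all translates of the remaining terms. Group them by which product in (8) they come from, and by whether the third core overlaps the first, the second or neither. Each term has bounded norm. We claim that it is orthogonal to all but a bounded number of terms in its group, uniformly in $\ell$.

If the third core overlaps no other, every cluster of overlapping cores carries a nonzero $S^z$ charge. Two such terms are orthogonal unless each cluster of either one meets a core of the other. This leaves a bounded number of possibilities.

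Otherwise a term is, up to a phase, $Bw$. Here $B$ is some $E_y$ or $j_y$, and $w$ is a traceless local operator far from the core of $B$. Compare it with a second term $B'w'$.

- If the cores of $B$ and $B'$ meet, the strings cancel in $B^\dagger B'$. The overlap then vanishes unless the supports of $w$ and $w'$ meet.
- If the cores do not meet, charge counting makes the overlap vanish unless the core of $B$ meets the support of $w'$ and the core of $B'$ meets that of $w$.

This proves the claim. By the Schur test, the squared seminorm of the remainder is at most a constant times the left side of (9). Together with (10), this gives
$$\big\|\mathcal L_h\mathcal A-i\sin2\eta\,(j_0-vE_1)\big\|_*^2=O(1/\log\ell).$$
Take $A=\mathcal A/(i\sin2\eta)$ with $\ell$ large. ∎

## IV. Local autocorrelations

### A. Relaxation of one impurity

**Theorem 3.** *Let $0<\eta<\pi$ and*
$$\gamma_\xi=16\sin^3\!\eta\;e^{-2|\xi|}.$$
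*As $|\xi|\to\infty$, $C_\xi(t)-e^{-\gamma_\xi|t|}\to0$, uniformly on bounded ranges of $\gamma_\xi t$.*

The idea is that evolving the impurity for a time $t$ is asymptotically the same as dragging it past $vt$ host spins with the unitaries (3). The dragging process can be solved exactly.

*Proof.* By symmetry take $\xi\to+\infty$. Put the impurity on the bond $(0,1)$, and write $Z=\sigma_a^z$ and $\mathcal L=i[H,\cdot\,]$.

*Step 1: dragging.* Define
$$\mathcal SA=R_{1a}\,\tau(A)\,R_{1a}^\dagger ,$$
where $\tau$ shifts only the hosts. By (3), $\mathcal S$ commutes with the time evolution. Both maps preserve the trace, so they act as commuting unitaries for the inner product $(\cdot,\cdot)$.

Write $\mathcal S=e^{ik}$ with $|k|\le\pi$, and $\mathcal L=i\omega$. Let $\mu$ be the joint spectral measure of $(k,\omega)$ in the unit vector $Z$. Then $C_\xi(t)=\int e^{i\omega t}d\mu$.

Call an operator *left* if it acts only on the impurity and hosts $x\le0$, and *right* if it acts only on the impurity and hosts $x\ge1$. The map $\mathcal S$ preserves right operators, and $\mathcal S^{-1}$ preserves left ones. Suppose $A$ is left, $B$ is right, and both are traceless and conserve total $S^z$. Tracing out the hosts leaves multiples of $Z$, so
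$$(A,B)=(A,Z)(Z,B). \tag{11}$$

Now $(Z,\mathcal SZ)=|b|^2=1-\kappa$, where $\kappa=s^2/(s^2+\sinh^2\xi)$. Applying (11) to $(\mathcal S^{-1}Z,\mathcal S^nZ)$ gives, by induction,
$$(Z,\mathcal S^nZ)=(1-\kappa)^{|n|}.$$
Under $\mu$, therefore, $k/\kappa$ converges in law to a standard Cauchy variable. Since $v\kappa/\gamma_\xi\to1$, it suffices to prove that
$$(\omega-vk)/\kappa\to0\quad\text{in }\mu\text{-probability}. \tag{12}$$

*Step 2: weak coupling.* Let $\epsilon=e^{-\xi}$, so that $\kappa=4s^2\epsilon^2+O(\epsilon^4)$. Then
$$R_{xa}=U_x(1+2is\epsilon X_x)+O(\epsilon^2),\qquad g_{xa}=4s^2\epsilon X_x+O(\epsilon^2),$$
where $U_x=q^{(Z\sigma_x^z-1)/2}$ and $X_x=\sigma_a^+\sigma_x^-+\sigma_a^-\sigma_x^+$.

For a twisted operator $A=\hat AK_m$, written with $m\ge0$, define the local Hermitian operator
$$\iota(A)=U_1\cdots U_m\,\sigma_a^-\hat A\,U_m^\dagger\cdots U_1^\dagger+\text{h.c.}$$
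This is independent of the choice of $m$, because $U_y\sigma_a^-q^{\sigma_y^z}U_y^\dagger=\sigma_a^-$.

At $\epsilon=0$, the Hamiltonian is the clean one conjugated by $U_1\cdots U_N$. With a subscript $0$ denoting $\epsilon=0$, it follows that
$$\mathcal L_0\iota=\iota\mathcal L_h,\qquad \mathcal S_0\iota=\iota\tau,\qquad(\iota A,\iota B)=\operatorname{Re}(A,B),\qquad (Z,\iota A)=0. \tag{13}$$
Using $[X_1,Z]=2\sigma_a^-\sigma_1^+-\text{h.c.}$ and the first form in (2), we find
$$(\mathcal S-1)Z=\epsilon\,\iota(4isE_1)+O(\epsilon^2),\qquad \mathcal LZ=\epsilon\,\iota(4is\,j_0)+O(\epsilon^2). \tag{14}$$

Fix $\delta>0$ and take $A$ from Proposition 2. From here on, constants in $O(\cdot)$ may depend on $A$ but not on $\epsilon$. Set
$$\tilde Z=Z-\epsilon\,\iota(4isA),\qquad Y=\big[\mathcal L-v(\mathcal S-1)\big]\tilde Z .$$
By (13) and (14),
$$Y=\epsilon\,\iota(4is\rho)+O(\epsilon^2),\qquad \rho=j_0-vE_1-\mathcal L_hA+v(\tau A-A),$$
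and $\|\rho\|_*\le\delta$.

*Step 3: removing long-range correlations.* Choose $\ell$, independent of $\epsilon$, so that $Y$ and $\iota(4is\rho)$ act only on the impurity and hosts $-\ell<x\le\ell$. Put
$$w=\frac{(Z,\mathcal S^\ell Y)}{(1-\kappa)^{\ell}},\qquad Y'=Y-wZ .$$
The number $w$ is real, since $Y$ is Hermitian. By (13) it is $O(\epsilon^2)$. By construction $(Z,\mathcal S^\ell Y')=0$.

For $m\ge2\ell$, the operator $\mathcal S^{\ell-m}Y'$ is left and $\mathcal S^\ell Y'$ is right. Equation (11) then gives $(Y',\mathcal S^mY')=0$. So the spectral measure of $k$ in the vector $Y'$ has density
$$\frac1{2\pi}\sum_{|m|<2\ell}(Y',\mathcal S^mY')\,e^{-imk}.$$
Fix $M>0$. For $|k|\le M\kappa$, Eq. (13) shows that this sum equals $16s^2\epsilon^2\|\rho\|_*^2+O(\epsilon^3)$. If $\Pi$ projects onto $|k|\le M\kappa$, we obtain
$$\|\Pi Y'\|^2\le\frac{4M}{\pi}\,\kappa^2\delta^2+O(\epsilon^5). \tag{15}$$

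*Step 4: conclusion.* Let $\mathcal M=\mathcal L-v(\mathcal S-1)-w$. Then $\mathcal M\tilde Z=Y'+O(\epsilon^3)$. Because $w$ is real, $|\mathcal M|\ge|\omega-v\sin k|$ on the joint spectrum.

For $\theta>0$, let $\Pi'$ project onto the region where $|k|\le M\kappa$ and $|\omega-v\sin k|>\theta\kappa$. By (15),
$$\|\Pi'Z\|\le\|Z-\tilde Z\|+\frac{\|\Pi\mathcal M\tilde Z\|}{\theta\kappa}\le\frac{2\delta}{\theta}\sqrt{\frac M\pi}+o(1).$$
Since $\delta$ is arbitrary, $\|\Pi'Z\|\to0$. The variable $k/\kappa$ is tight, so letting $M\to\infty$ proves (12).

Thus $\omega/\gamma_\xi$ converges in law to a standard Cauchy variable. Its characteristic function converges locally uniformly, which is the claim. ∎

Equation (12) also identifies the Heisenberg operator itself. On the same time scale, $\|Z(t)-\mathcal S^{\lfloor vt\rfloor}Z\|\to0$ as $\xi\to+\infty$.

### B. Slow local relaxation

We measure late-time decay through the time average
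$$\hat C_\xi(T)=\frac1T\int_0^\infty e^{-t/T}C_\xi(t)\,dt=\int\frac{d\mu}{1+\omega^2T^2}.$$
It lies between $0$ and $1$ and is nonincreasing in $T$. Let $\hat C(T)$ be its average over the distribution (1).

**Theorem 4.** *Let $0<\eta<\pi$.*

*(i) For $0<\phi<2$,*
$$\liminf_{T\to\infty}\,(16\sin^3\!\eta\;T)^{\phi/2}\,\hat C(T)\ \ge\ \frac{\pi\phi/2}{\sin(\pi\phi/2)} .$$

*(ii) As $\phi\to0$, $\ \sup_{T\ge1}|\hat C(T)-T^{-\phi/2}|\to0$.*

*(iii) For $\eta=\pi/2$ and $0<\phi<2$,*
$$\overline C(t)\sim\Gamma(1+\phi/2)\,(16t)^{-\phi/2}\qquad(t\to\infty),$$
*and the bound in (i) is attained.*

*Proof.* By Theorem 3, $\hat C_\xi(y/\gamma_\xi)\to1/(1+y)$ for each $y>0$ as $|\xi|\to\infty$. These functions of $y$ are monotone, take values in $[0,1]$, and have a continuous limit running from $1$ to $0$. The convergence is therefore uniform:
$$\sup_{T>0}\Big|\hat C_\xi(T)-\frac1{1+\gamma_\xi T}\Big|\to0. \tag{16}$$

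For (i), use (4) and change variables from $|\xi|$ to $y=\gamma_\xi T$:
$$(16s^3T)^{\phi/2}\,\hat C(T)=\frac\phi2\int_0^{16s^3T}y^{\phi/2-1}\,\hat C_{\xi(y,T)}(T)\,dy .$$
At fixed $y$, $\xi(y,T)\to\infty$ with $T$. Fatou's lemma gives the lower bound
$$\frac\phi2\int_0^\infty\frac{y^{\phi/2-1}}{1+y}\,dy=\frac{\pi\phi/2}{\sin(\pi\phi/2)}.$$

For (ii), the probability that $\xi$ lies in any bounded set tends to zero with $\phi$. By (16), we may replace $\hat C_\xi(T)$ by $(1+\gamma_\xi T)^{-1}$. This function differs from the indicator of $|\xi|>\frac12\log T$ by a function whose integral over $\xi$ is bounded uniformly in $T$. Since $P\le\phi/2$, the two averages differ by $O(\phi)$. The indicator has mean $T^{-\phi/2}$.

Part (iii) is proved in Sec. V B. ∎

Part (i) rules out $\overline C(t)=O(t^{-\beta})$ for every $\beta>\phi/2$. For $\phi<1$, local relaxation is therefore subdiffusive at every anisotropy $|\Delta|<1$. Host spins contribute nonnegatively to the time average, so the same conclusion holds for the average over all sites.

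## V. The free-fermion point

### A. Eigenfunctions

At $\eta=\pi/2$ the chain is quadratic in Jordan–Wigner fermions [1,2]. Set $\alpha=i\tanh\xi$ and $c=1/\cosh\xi$. By (2), the one-particle matrix elements on a bond are
$$H_{a0}=H_{1a}=2c,\qquad H_{10}=-2\alpha .$$
For $z=e^{ik}$, define a wavefunction bond by bond through
$$\psi_a=\frac{cz}{1+\alpha z}\,\psi_0,\qquad\psi_1=z\,\frac{z-\alpha}{1+\alpha z}\,\psi_0, \tag{17}$$
normalized to $1$ on host $0$. Using $c^2=1+\alpha^2$, one checks that
$$c\psi_a+\alpha\psi_1=z\psi_0,\qquad c\psi_a-\alpha\psi_0=z^{-1}\psi_1,\qquad c(\psi_0+\psi_1)=(z+z^{-1})\psi_a .$$
Hence $H\psi=4\cos k\,\psi$ in every realization.

The components $\psi_n(z)$ form a Malmquist–Takenaka system, orthonormal on the unit circle. Indeed, for $n$ to the right of $m$, the product $\psi_n\psi_m^*$ extends analytically to the disk and vanishes at $z=0$. Also, $|\psi_n|^2$ is a Poisson kernel. The propagator is therefore
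$$G_{nm}(t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\psi_n\psi_m^*\,e^{-4it\cos k}. \tag{18}$$

With $\nu=-\sin k$, Eq. (17) gives
$$|\psi_a|^2=\partial_k\arg\frac{z-\alpha}{1+\alpha z}=p(\nu,\xi):=\frac1{\cosh2\xi+\nu\sinh2\xi}. \tag{19}$$
Wick's theorem relates the spin correlator and the out-of-time-order commutator of the densities $\hat n$ to the propagator:
$$\langle\sigma_n^z(t)\sigma_m^z\rangle=|G_{nm}|^2,\qquad \big\|[\hat n_n(t),\hat n_m]\big\|^2=\tfrac12|G_{nm}|^2\big(1-|G_{nm}|^2\big).$$

### B. Exact amplitude

We now prove Theorem 4(iii). Put $\lambda=1/\sinh2|\xi|$ and $u=\cos k$. Equations (18) and (19) give
$$G_{aa}(t)=\frac1\pi\int_{-1}^1\frac{\lambda\sqrt{1+\lambda^2}}{\lambda^2+u^2}\,\frac{e^{-4itu}}{\sqrt{1-u^2}}\,du .$$
Deform the contour to the half-lines $u=\pm1-ir$, $r>0$. The pole at $u=-i\lambda$ contributes $e^{-4\lambda t}$.

On the half-lines, $|1-u^2|\ge2r$ and
$$|\lambda^2+u^2|=\sqrt{1+(r+\lambda)^2}\,\sqrt{1+(r-\lambda)^2}\ \ge\ \frac{\lambda\sqrt{1+\lambda^2}}{1+r}.$$
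Thus, uniformly in $\xi$ and for $t\ge1$,
$$G_{aa}(t)=e^{-4\lambda t}+O(t^{-1/2}).$$
Since $8\lambda\sim16e^{-2|\xi|}$, this independently confirms the rate in Theorem 3 at $\eta=\pi/2$.

Squaring and averaging gives
$$\overline C(t)=\overline{e^{-8\lambda t}}+O\big(t^{-1/2}\,\overline{e^{-4\lambda t}}\big)+O(t^{-1}).$$
Substitute $y=16te^{-2|\xi|}$ and note that $8\lambda t\ge y$. By dominated convergence, the first term is asymptotic to $\Gamma(1+\phi/2)(16t)^{-\phi/2}$. The other two terms are smaller when $\phi<2$.

Time averaging multiplies the amplitude by $\Gamma(1-\phi/2)$, which reproduces the constant in (i). ∎

### C. Front broadening

Let $G_x(t)$ be the propagator from host $0$ to host $x>0$, and let $\xi_1,\dots,\xi_x$ be the impurities between them. Define a travel time and its minimum,
$$\vartheta_x(\nu)=\frac{x+\sum_{j=1}^xp(\nu,\xi_j)}{4\nu},\qquad t_x=\min_{0<\nu\le1}\vartheta_x(\nu).$$
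With $\nu=\tanh(\pi\lambda/2)$, where $\lambda$ now denotes the rapidity of Ref. [1], $\vartheta_x$ is the travel time used there.

We assume that the $\xi_j$ are independent and identically distributed, with
$$\overline{e^{-6\xi}-3e^{-2\xi}}>2, \tag{20}$$
where the value $+\infty$ is allowed. This covers the distribution (1) with $\phi\le6$. It also covers centered Gaussian disorder of width $W\ge1/3$, which includes the values $W=0.6,1,2$ simulated in Ref. [1].

The mean time per cell is $\vartheta(\nu)=(1+\bar p(\nu))/4\nu$. Its derivative has the sign of $\nu\bar p'-\bar p-1$. This function increases with $\nu$, because $p$ is convex in $\nu$. It is negative near $\nu=0$, and (20) says that it is positive near $\nu=1$. So $\vartheta$ has a unique minimum $\nu_*\in(0,1)$. Set
$$\Lambda^3=\tfrac12(1-\nu_*^2)\,\bar p''(\nu_*)>0 .$$

**Theorem 5.** *Assume (20), and let $x\to\infty$.*

*(i) In almost every sample, for $t=t_x+yx^{1/3}$ and uniformly for bounded $y$,*
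$$|G_x(t)|^2=\frac{4}{\Lambda^2x^{2/3}}\Big[\operatorname{Ai}^2\!\Big(-\frac{4\nu_*y}{\Lambda}\Big)\cos^2\chi_x(t)+o(1)\Big].$$
*Here $\chi_x$ is affine in $t$, with slope tending to $4\sqrt{1-\nu_*^2}$. Ahead of the front, for $0\le t<t_x$, one has $|G_x(t)|\le\mathrm{const}/(t_x-t)$.*

*(ii) Across samples, $(t_x-x\vartheta(\nu_*))/\sqrt x$ converges in law to a centered Gaussian with variance $\operatorname{Var}p(\nu_*,\xi)/(16\nu_*^2)$.*

*Proof.* On compact subsets of $(0,1)$, $p$ and its $\nu$-derivatives are bounded uniformly in $\xi$. The law of large numbers therefore holds uniformly there. The function $\nu^2\vartheta_x'$ is increasing, so the minimizer $\nu_x$ of $\vartheta_x$ converges almost surely to $\nu_*$.

Near $\nu_*$, $\vartheta_x''$ is of order $x$, while $\vartheta_x'(\nu_*)$ is of order $\sqrt x$ in probability. Hence $t_x-\vartheta_x(\nu_*)$ is bounded in probability. The central limit theorem for $\vartheta_x(\nu_*)$ gives (ii).

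For (i), Eqs. (17)–(19) give $G_x=\int e^{i\Psi(k)}\,dk/2\pi$, with
$$\Psi'(k)=D(\nu):=x+\sum_jp(\nu,\xi_j)-4t\nu .$$
The function $D$ is convex, so $\Psi'$ is monotone on each of a bounded number of arcs. We use van der Corput's lemma [15]: on an interval where $\Psi'$ is monotone and $|\Psi'|\ge m$, the integral of $e^{i\Psi}$ is $O(1/m)$.

At $t=t_x$, $D$ is nonnegative and has a double zero at $\nu_x$. This zero corresponds to two momenta $k_\pm$.

For $0\le t<t_x$, we have $D\ge2\nu_*(t_x-t)$ when $\nu\ge\nu_*/2$. For smaller $\nu$ we have $D\ge\mathrm{const}\cdot x$, by convexity if $\nu>0$ and directly if $\nu\le0$. Since $t_x=O(x)$, the lemma gives the bound ahead of the front.

Now take $t=t_x+yx^{1/3}$. For large fixed $M$, convexity gives $D\ge\mathrm{const}\cdot M^2x^{1/3}$ wherever $|\nu-\nu_x|\ge Mx^{-1/3}$. That region contributes $O(x^{-1/3}M^{-2})$.

In the two remaining windows, put $k=k_\pm+u/(\Lambda x^{1/3})$. Taylor expansion gives
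$$\Psi(k)=\Psi(k_\pm)+\frac{u^3}3-\frac{4\nu_*y}{\Lambda}\,u+o(1).$$
Let $x\to\infty$ and then $M\to\infty$. Each window contributes
$$\frac{e^{i\Psi(k_\pm)}}{\Lambda x^{1/3}}\operatorname{Ai}\!\Big(-\frac{4\nu_*y}{\Lambda}\Big).$$
Their sum gives (i), with $\chi_x=\frac12[\Psi(k_+)-\Psi(k_-)]$ and the labels chosen so that $\cos k_->0$. ∎

The variance in (ii) is the travel-time variance from which Ref. [1] obtains its diffusion constant. Theorem 5 shows that, at the front, it describes the spread between samples. Each sample has a front of width $t^{1/3}$ at a random position. Diffusion generated by disorder averaging was found earlier in random conformal field theory [16].

## VI. Discussion

Slow local relaxation in random integrable chains does not require free fermions. Each impurity relaxes as if it were alone, and for large $|\xi|$ interactions only multiply its rate by $\sin^3\eta$. The impurities that survive to time $t$ include those with $|\xi|\gtrsim\frac12\log t$, a fraction $t^{-\phi/2}$ of the total.

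The input that makes the interacting problem solvable is Proposition 2. Its proof uses the conservation law, the anyonic exchange relation and the product form of the infinite-temperature state. It may therefore be useful for recent questions about quantum-group hydrodynamics [17] and anyonic correlations at high temperature [18].

Three problems remain open. First, we expect the bound in Theorem 4(i) to be attained with interactions. Proving this requires a polynomial decay estimate for $C_\xi(t)$ at times far beyond $1/\gamma_\xi$, including for $\xi$ of order one, and we have not obtained one. Second, our results are restricted to infinite temperature. Third, Theorem 5 covers only free fermions satisfying (20). With interactions, thermal fluctuations should add a $t^{1/2}$ width within each sample [4].
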